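\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}
\title[]{Construction of a $p$-extension of number fields whose unit group is exactly a prescribed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix an odd prime number $p$. We write $E_K$ for the unit group of a number field $K$ and put $\cE_K:=(E_K/\mathrm{Tor}_{\Z}(E_K))\otimes\Z_p$. Suppose that $K/k$ is Galois, that its group $G$ is a $p$-group, and that $k$ has unit rank $r$. By Herbrand's unit theorem, the $\Z_p[G]$-lattice $C=\cE_K$ satisfies
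\begin{equation}\label{herb}
C\otimes_{\Z_p}\Q_p\simeq\Q_p[G]^{\oplus r}\oplus I_{\Q_p[G]},
\end{equation}
where $I$ denotes the augmentation ideal. Our subject is the converse: which lattices satisfying \eqref{herb} are of the form $\cE_K$?

Burns \cite{B}, Burns--Lim--Maire \cite{BLM} and Kumon--Lim \cite{KL} found strong restrictions on $\cE_K$ when the ramification and certain class groups are bounded. Without such bounds, Ozaki \cite{O2} for cyclic $G$, and then Kataoka--Ozaki \cite{KO} for all $p$-groups, proved that each $C$ satisfying \eqref{herb} admits an unramified $G$-extension $K/k$ with
\begin{equation}\label{stable}
\cE_K\simeq C\oplus\Z_p[G]^{\oplus s}
\end{equation}
for some $s\ge0$. Their base field comes from the theorem on prescribed $p$-class field towers \cite{O1}, and the bounds for its degree in \cite{HMR}, \cite{Ki} grow with $G$ and $C$. These results do not say whether $C$ itself occurs.

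In this paper we remove the free summand as soon as $r$ exceeds a bound depending only on $p$:

\begin{thm}
Let $G$ be a finite $p$-group and $C$ a $\Z_p[G]$-lattice satisfying \eqref{herb}. Assume that
\[
r+1=ap+b\,\frac{p+1}{2}
\]
for some integers $a,b\ge0$, as is the case whenever $r+1\ge(p-1)^2/2$. Then there exists an unramified $G$-extension $K/k$ of number fields such that
\[
\cE_K\simeq C
\]
as $\Z_p[G]$-modules. We can take $k$ of degree $p$ over any given totally real field of degree $a+b$.
\end{thm}

Since there are only finitely many lattices of each rank, \emph{all but finitely many of the $\Z_p[G]$-lattices allowed by Herbrand's theorem are unit lattices of unramified extensions}. Moreover, for every $G$ and $C$ we can achieve \eqref{stable} with $s\le(p-1)/2$, by making $r+s+1$ a multiple of $(p+1)/2$.

For cyclic $G$, the setting of \cite{O2}, the question has a complete answer if we allow tame ramification. Even the base field can be prescribed:

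\begin{thm}
Let $k$ be any number field with $\mu_p\not\subseteq k$, and $r$ its unit rank. Let $G$ be a finite cyclic $p$-group. Then a $\Z_p[G]$-lattice is isomorphic to $\cE_K$ for some tamely ramified $G$-extension $K/k$ if and only if it satisfies \eqref{herb}.
\end{thm}

Some hypothesis on $r$ is necessary in Theorem 1: we will see that its conclusion fails for $r=0$, even for a cyclic group. For $p=3$ the theorem covers every $r\ge1$, so its range is optimal. For each $p\ge5$ we leave finitely many values of $r$ undecided. A proof for any $r<(p-1)/2$ would show that the $p$-ranks of the class groups of fields of degree less than $p$ are unbounded, which to our knowledge is an open problem.

\medskip
The paper is organized as follows.

In Section 2, we compute the unit lattice of a tame extension from Koch's presentation of a Galois group. This uses the Tate sequence of Ritter--Weiss \cite{RW}, as do \cite{O2} and \cite{KO}.

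In Section 3, we choose primes for which the relations in this presentation are prescribed, apart from the terms in which some prime occurs twice. The argument follows Neukirch's treatment of embedding problems \cite{Ne}. The quotient groups involved are analogues of Milnor's link groups \cite{Mi}; see also \cite{Mo}.

In Section 4, we neutralize the remaining terms by letting the primes vary over a large grid. The idea of using such grids is due to Smith \cite{Sm}, and was carried over to odd $p$ by Koymans--Pagano \cite{KP}.

In Section 5, we prove Theorems 1 and 2.

In Section 6, we give an explicit example and the counterexample for $r=0$.

\section{Description of unit groups by generators and relations}
We fix an extension $k_1/k_0$ of number fields of degree $1$ or $2$ with $\mu_p\not\subseteq k_1$, and put $\Delta:=\Gal(k_1/k_0)$. A \emph{$\Delta$-group} is a profinite group $\cG$ with a surjection onto $\Delta$ whose kernel $\cG^+$ is pro-$p$. Homomorphisms to $\Delta$-groups are always compatible with the maps to $\Delta$, and generation is meant topologically.

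Call a prime $v\nmid p$ of $k_0$ \emph{admissible} if it splits completely in $k_1(\mu_p)$, and write $q_v$ for its norm. Put
\[
V:=\{x\in k_1^\times\mid (x)\text{ is the $p$-th power of an ideal}\}/k_1^{\times p}.
\]
By Chebotarev's theorem, we can fix a finite set $S$ of admissible primes such that no non-trivial element of $V$ is a local $p$-th power at all primes above $S$. For a finite set $T$ of further admissible primes, let $\cG_T$ be the Galois group over $k_0$ of the maximal pro-$p$ extension of $k_1$ unramified outside $S\cup T$. By our choice of $S$, the theorems of Shafarevich and Koch \cite[Chapter 11]{Ko} give the following:
\begin{itemize}
\item[(K1)] $\cG_T^+$ has generator rank $|\Delta|\cdot|S\cup T|-\mathrm{rank}\,E_{k_1}$.
\item[(K2)] The relations of a minimal presentation of $\cG_T^+$ are normally generated by the local relations at the primes above $S\cup T$.
\end{itemize}

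Write $\cG_\emptyset=\cG_\emptyset^+\rtimes\Delta$, and choose minimal generators of $\cG_\emptyset^+$ each of which is fixed or inverted by $\Delta$. We get a surjection $\cF_\emptyset:=F_0\rtimes\Delta\to\cG_\emptyset$, where $F_0$ is the free pro-$p$ group on these generators. For any finite set $T$, let $\cF_T:=\cF_T^+\rtimes\Delta$, where $\cF_T^+$ is obtained from $F_0$ by adjoining free generators ${}^\delta x_v$ $(v\in T,\ \delta\in\Delta)$.

A \emph{marking} of a set of primes $T$ consists of a surjection $\theta:\cF_T\to\cG_T$ and elements $t_v,y_v\in\cF_T^+$ $(v\in S\cup T)$ with two properties. First, $t_v=x_v$ for $v\in T$. Second, $\theta(t_v)$ and $\theta(y_v)$ are an inertia generator and a Frobenius element at one prime above $v$. By (K1) and (K2), $\ker\theta$ is normally generated by
\begin{equation}\label{rel}
y_vt_vy_v^{-1}t_v^{-q_v}\qquad(v\in S\cup T).
\end{equation}
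A marking of $T$ induces a marking of each $T'\subseteq T$, by setting $x_v=1$ for $v\notin T'$. We fix a marking $(t_s^0,y_s^0)_{s\in S}$ of $\emptyset$, and put $R:=F_0^{\mathrm{ab}}$.

\begin{lem}
The map $\Z_p[\Delta]^S\to R$ sending the $s$-th basis vector to $t_s^0$ has cokernel $\Cl_{k_1}\otimes\Z_p$. Its kernel $U$ is a direct summand isomorphic to $\cE_{k_1}$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{rel}. Class field theory gives the exact sequences
\begin{gather*}
0\to V\to\F_p[\Delta]^S\to R/p\to\Cl_{k_1}/p\to0,\\
0\to E_{k_1}/p\to V\to\Cl_{k_1}[p]\to0.
\end{gather*}
Hence $U$ and $\cE_{k_1}$ have the same character. This suffices because $p\nmid|\Delta|$.
\end{proof}

Now let $\Gamma=P\rtimes\Delta$, where $P\ne1$ is a finite $p$-group of exponent $m$. Put $\Lambda:=\Z_p[\Gamma]$ and $\Lambda_\sigma:=\Lambda(\sigma-1)$, and write $\Ind$ for $\Ind_\Delta^\Gamma$. Let $(\sigma_i)_{i\in J}$ be a finite family generating $P$, and $m_i$ the order of $\sigma_i$. Let $\cF$ be the quotient of $\cF_J$ by the relations $x_i^{m_i}=1$. Define $\phi:\cF\to\Gamma$ to be trivial on $F_0$, the identity on $\Delta$, and $x_i\mapsto\sigma_i$. Put $\cK:=\ker\phi$ and $\cN:=\cK^{\mathrm{ab}}$.

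Recall that an extension of $\Gamma$ by an abelian group $B$ has a \emph{splitting module}. It is an extension of the augmentation ideal of $\Gamma$ by $B$, and it represents the derivations into $\Gamma$-modules. A derivation of $\cF$ can be given independently on $\cF_\emptyset$ and on each $\langle x_i\rangle$. So the $p$-adic splitting module of $\cF/[\cK,\cK]$ is
\[
Y=\Ind R\oplus\Ind I_{\Z_p[\Delta]}\oplus\bigoplus_{i\in J}\Lambda_{\sigma_i}.
\]
Its first two summands are projective. Consequently $\cN=\Ind R\oplus\cN'$, where
\begin{equation}\label{N}
0\longrightarrow\cN'\longrightarrow\Ind I_{\Z_p[\Delta]}\oplus\bigoplus_{i\in J}\Lambda_{\sigma_i}\longrightarrow I_{\Z_p[\Gamma]}\longrightarrow0
\end{equation}
is exact. Put
\[
X:=\Lambda^S\oplus\bigoplus_{i\in J}\Lambda_{\sigma_i}\ \subseteq\ \widetilde X:=\Lambda^{S\sqcup J}.
\]
A vector $w\in\cN^{S\sqcup J}$ defines a $\Lambda$-homomorphism $A_w:\widetilde X\to\cN$. We say that $w$ is \emph{realized} if $J$ can be identified with a set of primes $v_i$, completely split in $k_1(\mu_m)$, having a marking with the following property: the images in $\cF$ of $t_s$ $(s\in S)$ and $y_i$ $(i\in J)$ lie in $\cK$, and their classes in $\cN$ are the entries of $w$.

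\begin{prop}
If $w$ is realized, then there is a $\Gamma$-extension $L/k_0$ with $L^P=k_1$ such that $L/k_1$ is unramified outside the $v_i$, and $\langle\sigma_i\rangle$ is an inertia group at $v_i$. The lattices $\cE_L$ and $X\cap\ker A_w$ become isomorphic after adding projective summands.
\end{prop}
\begin{proof}
Let $\cG$ be the quotient of $\cF$ by the relations $t_s=1$ and $[x_i,y_i]=1$. By \eqref{rel}, $\cG$ is the Galois group over $k_0$ of the maximal pro-$p$ extension of $k_1$ which is unramified outside the $v_i$ and has ramification index dividing $m_i$ at $v_i$. The map $\phi$ factors through $\cG$ and defines $L$. At a suitable prime $\mathfrak p_i\mid v_i$ of $L$, both the decomposition group and the inertia group are $\langle\sigma_i\rangle$.

Since $\sigma_i$ has order $m_i$, the kernel of $\cG\to\Gamma$ is the Galois group of the maximal unramified pro-$p$ extension of $L$. Let $M$ be the splitting module of $\Gal(H_L/k_0)$, where $H_L$ is the Hilbert class field of $L$. It follows that
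\[
M\otimes\Z_p=Y/A_w(X).
\]
Thus we have the exact sequence
\begin{equation}\label{alg}
0\to X\cap\ker A_w\to\widetilde X\to Y\oplus\widetilde X/X\to M\otimes\Z_p\to0,
\end{equation}
with the maps $x\mapsto(-A_wx,\bar x)$ and $(y,\bar x)\mapsto y+A_wx$.

We compare this with the sequence of \cite{RW}, whose construction we recall. Let $\mathcal V$ be the splitting module of the Weil group of $L/k_0$, and $\mathcal V_i$ that of the local Weil group of $L_{\mathfrak p_i}/k_{0,v_i}$. They are cohomologically trivial \cite[(3.1.4)]{NSW}. Writing $U_L$ for the unit ideles, we have the exact sequence
\[
0\to E_L\to U_L\to\mathcal V\to M\to0.
\]
Let $\mathcal U\supseteq U_L$ be obtained by enlarging the component at each $v_i$ to $\Ind_{\langle\sigma_i\rangle}^\Gamma\mathcal V_i$. It is cohomologically trivial for $P$, since $L/k_1$ is unramified elsewhere. The maps from the local Weil groups to the global one extend $U_L\to\mathcal V$ to $\mathcal U$. Choose a free $\Z[\Gamma]$-module $F$ of finite rank and a map $F\to\mathcal V$ inducing a surjection onto $M$. With $\Theta:=\ker(\mathcal U\oplus F\to\mathcal V)$ we get
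\begin{equation}\label{tate}
0\to E_L\to\Theta\to(\mathcal U/U_L)\oplus F\to M\to0.
\end{equation}

The local Weil group modulo the units of $L_{\mathfrak p_i}$ is $\langle\sigma_i\rangle\times\Z$, and its two generators map to $x_i$ and $y_i$. Therefore
\[
(\mathcal U/U_L)\otimes\Z_p=\bigoplus_i(\Lambda_{\sigma_i}\oplus\Lambda/\Lambda_{\sigma_i})=\Bigl(\bigoplus_i\Lambda_{\sigma_i}\Bigr)\oplus\widetilde X/X,
\]
and this module maps to $M\otimes\Z_p$ as in \eqref{alg}. Since $\mu_p\not\subseteq L$, the module $\Theta\otimes\Z_p$ is a lattice. It is cohomologically trivial for $P$, hence projective.

The surjections onto $M\otimes\Z_p$ in \eqref{alg} and $\eqref{tate}\otimes\Z_p$ agree on a common summand with projective complements. So their kernels are isomorphic up to projective summands, and Schanuel's lemma completes the proof.
\end{proof}

\section{Primes with prescribed relations}
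We write $G_F$ for the absolute Galois group of a field $F$, and $G_v\subseteq G_{k_0}$ for a decomposition group at $v$. We first solve an embedding problem at the cost of one new prime.

\begin{lem}
Let $\Pi'\to\Pi$ be a surjection of finite $\Delta$-groups. Assume that its kernel $B$ is abelian, killed by $m$, and generated as a $\Pi$-module by an element $x$. Let $\psi:G_{k_0}\to\Pi$ be surjective, and let $g_0\in G_{k_1(\mu_m)}$ be such that $\psi(g_0)$ fixes $x$. Let $\Sigma_0$ be a finite set of primes outside which the inertia groups of $\psi$ have order prime to $p$. For $v\in\Sigma_0$, let a lift $\psi'_v:G_v\to\Pi'$ of $\psi|_{G_v}$ be given.

Then there are a surjective lift $\psi':G_{k_0}\to\Pi'$ and a prime $v_0\notin\Sigma_0$, prime to $p$ and completely split in $k_1(\mu_m)$, such that:
\begin{enumerate}
\item[(a)] $\psi'|_{G_v}$ is conjugate to $\psi'_v$ for $v\in\Sigma_0$;
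\item[(b)] at some prime above $v_0$, the map $\psi'$ sends the inertia group onto $\langle x\rangle$, and $\psi$ sends Frobenius to $\psi(g_0)$;
\item[(c)] at all other primes the inertia groups of $\psi'$ have order prime to $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B':=\Hom(B,\mu_m)$. Let $F$ be a finite $p$-extension of $k_1$ which is Galois over $k_0$ and contains the fixed field of $\ker\psi$. As $\mu_p\not\subseteq F$, the prime-to-$p$ part of $\Gal(F(\mu_m)/F)$ has no non-zero fixed point in $B'$. It is normal in $\Gal(F(\mu_m)/k_0)$, so
\begin{equation}\label{van}
H^1(\Gal(F(\mu_m)/k_0),B')=0.
\end{equation}
Hence a class in $H^1(k_0,B')$ which is locally trivial everywhere is trivial. By Poitou--Tate duality \cite[Chapter VIII, \S6]{NSW}, the same holds for $H^2(k_0,B)$.

For $v\notin\Sigma_0$, the quotient of $G_v$ by the kernel of $\psi$ on inertia has $p$-cohomological dimension at most $1$. So there is a local lift $\psi'_v$ whose inertia group has order prime to $p$. The embedding problem is thus solvable locally everywhere, and has a global solution $\psi_1$.

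Let $\Sigma\supseteq\Sigma_0$ be a finite set containing the places above $p\infty$ and those ramified in $\psi_1$. For $v\in\Sigma$, let $\epsilon_v\in H^1(G_v,B)$ be the class which twists $\psi_1|_{G_v}$ into $\psi'_v$. Let $\mathcal S\subseteq H^1(k_0,B')$ be the finite group of classes unramified outside $\Sigma$. Take for $F$ the fixed field of $\ker\psi_1$.

By \eqref{van}, a non-zero $z\in\mathcal S$ maps $G_{F(\mu_m)}$ onto a non-zero submodule of $B'$, which cannot annihilate the generator $x$. Hence
\[
G_{F(\mu_m)}\longrightarrow\Hom(\mathcal S,\mu_m),\qquad g\longmapsto\bigl(z\mapsto z(g)(x)\bigr)
\]
is surjective. The same formula is well defined on the coset $G_{F(\mu_m)}g_0$, since $g_0$ fixes $x$ and $\mu_m$. It is surjective there too, because $z(gg_0)=z(g)+z(g_0)$.

Identify $\mu_m$ with $\Z/m$. Let $v_0\notin\Sigma$ have a Frobenius element $g$ in this coset. Let $\epsilon_{v_0}\in H^1(G_{v_0},B)$ be $x$ times the Kummer character of a uniformizer. Its local pairing with $z\in\mathcal S$ is $\pm z(g)(x)$, with a fixed sign. By Chebotarev's theorem, we can therefore choose $v_0$ so that
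\[
\sum_{v\in\Sigma\cup\{v_0\}}\langle\epsilon_v,z\rangle_v=0\qquad(z\in\mathcal S).
\]
Poitou--Tate duality now gives a class $\epsilon\in H^1(k_0,B)$, unramified outside $\Sigma\cup\{v_0\}$, which equals $\epsilon_v$ for $v\in\Sigma$ and agrees with $\epsilon_{v_0}$ on inertia. The twist $\psi'$ of $\psi_1$ by $\epsilon$ satisfies (a)--(c). It is surjective because its image contains $x$.
\end{proof}

\begin{prop}
Let $T$ be a finite set, and $Q$ a finite quotient of $\cF_T$ by a subgroup of the Frattini subgroup of $\cF_T^+$. Assume that the normal closure $Q_v$ of each $x_v$ in $Q$ is abelian and killed by $m$. Let $\eta_v$ $(v\in S\cup T)$ be arbitrary elements of the subgroup generated by the $Q_v$.

Then $T$ can be identified with a set of admissible primes outside $S$, completely split in $k_1(\mu_m)$, having a marking such that in $Q$
\[
t_s=\eta_st_s^0\quad(s\in S),\qquad y_v\in\eta_vQ_v\quad(v\in T).
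\]
\end{prop}
\begin{proof}
Define elements of $Q$ by $(t^*_s,y^*_s):=(\eta_st_s^0,y_s^0)$ for $s\in S$ and $(t^*_v,y^*_v):=(x_v,\eta_v)$ for $v\in T$. Let $N$ be the normal subgroup generated by
\[
r_s:=y^*_st^*_s(y^*_s)^{-1}(t^*_s)^{-q_s}\quad(s\in S),\qquad r_v:=\eta_vx_v\eta_v^{-1}x_v^{-1}\quad(v\in T),
\]
and put $\Pi:=Q/N$. Since $Q_v$ is abelian, $r_v$ depends only on $\eta_vQ_v$. Number $T$ as $1,\dots,d$, and let $\Pi_j$ be the quotient of $\Pi$ by $Q_{j+1},\dots,Q_d$.

We construct inductively primes $v_1,\dots,v_j$ and a surjection $\psi_j:\cG_{\{v_1,\dots,v_j\}}\to\Pi_j$ with the following property. At some prime above each $v\in S\cup\{v_1,\dots,v_j\}$, an inertia generator maps to $t^*_v$, and a Frobenius element maps to $y^*_v$ if $v\in S$, and into $y^*_vQ_v$ otherwise.

The fixed marking of $\emptyset$ gives $\psi_0$. Given $\psi_{j-1}$, we apply Lemma 2 to $\Pi_j\to\Pi_{j-1}$, with $x=x_j$ and $\Sigma_0=S\cup\{v_1,\dots,v_{j-1}\}$. For $v\in\Sigma_0$, the maximal pro-$p$ quotient of $G_v$ is defined by the single relation \eqref{rel}. As $r_v=1$ in $\Pi_j$, local lifts of the required form exist. The element $\eta_j$ of $\Pi_{j-1}$ fixes $x_j$, and lies in the subgroup generated by the inertia groups above $v_1,\dots,v_{j-1}$. These primes are unramified in $k_1(\mu_m)$, so $\eta_j=\psi_{j-1}(g_0)$ for some $g_0\in G_{k_1(\mu_m)}$. Lemma 2 thus provides $v_j$ and $\psi_j$.

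We now lift $\cF_T\to\Pi$ through $\psi_d$ to a map $\theta:\cF_T\to\cG_T$. On $\cF_\emptyset$ this is possible since $\mathrm{cd}_p\,\cF_\emptyset\le1$, and we send $x_v$ to the inertia generator found above. By (K1), $\psi_d$ induces an isomorphism between the Frattini quotients of $\cG_T^+$ and $\Pi^+$. So $\theta$ is surjective. Taking preimages of the local generators, we get a marking which satisfies the required conditions modulo $N$.

In $Q$, the elements \eqref{rel} of this marking are congruent to the $r_v$ modulo $N^p[N,Q^+]$. Since $Q^+$ is a $p$-group, they too generate $N$ as a normal subgroup. Hence $\ker\theta$ maps onto $N$. Multiplying $t_s$ and $y_v$ by suitable elements of $\ker\theta$, we obtain the conditions in $Q$ itself.
\end{proof}

\section{Smith's method}
Proposition 2 says nothing about the terms in which a prime occurs twice. If the primes are drawn from a grid, these terms depend on fewer coordinates than the prescribed terms of the same degree. We will use this to realize any given vector, up to an error of a special shape.

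Let $\Xi$ be a generating set of $P$, and write $[n]:=\{1,\dots,n\}$. From now on we take
\[
J:=\Xi\times[\ell]\times[2]\times[3],
\]
and $\sigma_i$ is the first component of $i\in J$. We write $i=(\mathfrak b,\alpha,\beta)$, and call $\mathfrak b\in\Xi\times[\ell]$ the \emph{block} of $i$. Put
\[
u_{\mathfrak b,\beta}:=x_{(\mathfrak b,1,\beta)}\,x_{(\mathfrak b,2,\beta)}^{-1}\in\cN.
\]
In $Y$, this is the difference of the generators of two copies of $\Lambda_\sigma$, so it lies in $\cN'$. For each $(\mathfrak b,\alpha,\beta)$, consider the vector with entry $u_{\mathfrak b,\beta}$ at the three coordinates $(\mathfrak b,\alpha,1)$, $(\mathfrak b,\alpha,2)$, $(\mathfrak b,\alpha,3)$ and $0$ elsewhere. Let $\cD\subseteq(\cN')^{S\sqcup J}$ be the $\Lambda$-module generated by these vectors. Let $w^0$ be the vector with entries $t_s^0$ for $s\in S$ and $0$ for $i\in J$.

\begin{prop}
For each $e\ge1$ and all sufficiently large $\ell$, the following holds. For every $\xi\in(\cN')^{S\sqcup J}$, there are $d\in\cD$ and a realized vector $w$ such that
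\[
w\equiv w^0+\xi+d\pmod{p^e}.
\]
\end{prop}

We need some notation and two lemmas. Put $\widehat\Gamma:=\cF/\cK^{p^e}[\cK,\cK]$. Then $\widehat\Gamma=\cX\rtimes D$, where $D=(R/p^e)\rtimes\Delta$ and $\cX$ is the normal closure of the $x_i$. The group $\cX$ contains the image of $\cN'$. It is generated by the \emph{letters} ${}^gx_i$ $(g\in D,\ i\in J)$; we call $i$ the \emph{index} of the letter.

Since $\widehat\Gamma^+$ is an extension of $P$ by a $(\Z/p^e)[P]$-module, its nilpotency class is at most a number $c$ depending only on $P$ and $e$, and not on $\ell$. We assume $\ell\ge2c+1$. Commutators $[a_1,\dots,a_l]$ are left-normed, with $[a]=a$ and $[a,b]=a^{-1}b^{-1}ab$.

A \emph{type} $\kappa$ consists of a coordinate $\rho\in S\sqcup J$ and a formal sequence of letters $a_1,\dots,a_l$ with $1\le l\le c$. List the indices of these letters, and append $\rho$ if $\rho\in J$. The length of the list is the \emph{weight} of $\kappa$, and $J_\kappa\subseteq J$ denotes the set of its entries. We call $\kappa$ \emph{regular} if the entries are distinct.

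Let $[\kappa]\in\cH:=\cX^{S\sqcup J}$ have entry $[a_1,\dots,a_l]$ at $\rho$ and $1$ elsewhere. Let $\cH_j$ be generated by the $[\kappa]$ of weight at least $j$. In terms of the lower central series,
\[
\cH_j=\gamma_j(\cX)^S\times\gamma_{\max\{j-1,1\}}(\cX)^J.
\]
So the $\cH_j$ form a central series with $\cH_1=\cH$ and $\cH_{c+2}=1$. Let $\overline\cD$ be the image of $\cD$ in $\cH$.

\begin{lem}
$\cH_j$ is generated by $\cH_{j+1}$, $\overline\cD\cap\cH_j$, and the $[\kappa]$ with $\kappa$ regular of weight $j$.
\end{lem}
\begin{proof}
Let $\kappa=(\rho;a_1,\dots,a_l)$ have weight $j$. For each $a_\nu={}^gx_i$ choose $a'_\nu={}^gx_{i'}$ with $\sigma_{i'}=\sigma_i$. Since $\ell\ge2c+1$, we can take the new indices in distinct blocks which do not meet $J_\kappa$.

Each $a_\nu(a'_\nu)^{-1}$ lies in the abelian normal subgroup $\cN/p^e$, and a commutator with two entries in that subgroup is trivial. Commutators of length $l$ are multilinear modulo $\gamma_{l+1}(\cX)$. Hence, in additive notation,
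\[
[a_1,\dots,a_l]\equiv\sum_{\nu=1}^l[a'_1,\dots,a_\nu,\dots,a'_l]-(l-1)[a'_1,\dots,a'_l].
\]
At the coordinate $\rho$, every term on the right is regular, except those in which $a_\nu={}^gx_\rho$.

For such a term, write $\rho=(\mathfrak b,\alpha,\beta)$ and put
\[
z:=[a'_1,\dots,{}^gu_{\mathfrak b,\beta},\dots,a'_l].
\]
This element lies in $\gamma_l(\cX)$ and in the image of $\Lambda u_{\mathfrak b,\beta}$. So the vector with entry $z$ at the three coordinates $(\mathfrak b,\alpha,\ast)$ and $1$ elsewhere belongs to $\overline\cD\cap\cH_j$. Expanding $u_{\mathfrak b,\beta}$ writes it, modulo $\cH_{j+1}$, as a signed sum of six terms. One is the term under consideration, and the other five are regular.
\end{proof}

Put $h:=|\widehat\Gamma|$. Let $\tau$ be the number of types, and $\tau_j$ the number of regular types of weight $j$. A \emph{$j$-cell} in the grid $[n]^J$ is an intersection of subsets each of which is defined by a condition on fewer than $j$ coordinates. We write $\mathrm{dens}\,\Omega:=|\Omega|/n^{|J|}$, and regard functions on $[n]^{J_\kappa}$ as functions on $[n]^J$.

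\begin{lem}
Let $\epsilon>0$. For large $n$ there are functions
\[
\varepsilon_\kappa:[n]^{J_\kappa}\to\{0,\dots,h-1\}\qquad(\kappa\text{ regular})
\]
with the following property for $1\le j\le c+1$. In any $j$-cell $\Omega$, the points at which the $\tau_j$ functions of weight $j$ take any prescribed values form a set of density at least $h^{-\tau_j}\mathrm{dens}\,\Omega-\epsilon$.
\end{lem}
\begin{proof}
Choose all values of all the functions independently and uniformly. Fix $j$ with $\tau_j>0$, a cell $\Omega$, and prescribed values. The density in question has mean $h^{-\tau_j}\mathrm{dens}\,\Omega$. It depends on $\tau_jn^j$ independent variables, and changing one of them changes it by at most $n^{-j}$. By the bounded differences inequality \cite{Mc}, it falls more than $\epsilon$ below its mean with probability at most $\exp(-2\epsilon^2n^j/\tau_j)$. The number of $j$-cells is $\exp(O(n^{j-1}))$. So the total probability of failure tends to $0$ as $n\to\infty$.
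\end{proof}

\begin{proof}[Proof of Proposition 3]
Put $\lambda:=h^{-\tau}/2$, and take $n$ and the $\varepsilon_\kappa$ from Lemma 4 with $\epsilon=\lambda^{c+1}$. Put $T:=J\times[n]$.

\emph{Choice of the primes.} Let $\cX_T$ be the largest nilpotent group of class at most $c$ with generators ${}^gx_v$ $(g\in D,\ v\in T)$ of order dividing $m$. It is a finite $p$-group, and $\cX_T\rtimes D$ is a quotient of $\cF_T$. For $v=(i,\nu)$, we say that $v$ and ${}^gx_v$ have index $i$.

Let $\cB$ be generated by the commutators of generators in which some index is repeated. For $s\in S$ put $\cB_s:=\cB$. For $v\in T$, let $\cB_v$ be generated by these commutators together with those in which the index of $v$ occurs. In each case the generating commutators of length at least $l$ generate a normal subgroup of $\cX_T\rtimes D$, because $a^{-1}za=z[z,a]$. The group $\cX_T$ acts trivially on the successive quotients. Hence every element of $\cB_v$ is a product of powers of its generating commutators, taken once each in any given order of increasing length. We fix such an order on the sequences of letters, and order all products below accordingly.

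Put $Q:=(\cX_T/\cB)\rtimes D$. The normal closure $Q_v$ of $x_v$ is generated by the commutators beginning with some ${}^gx_v$. They commute with $x_v$ in $Q$, so the centralizer of $Q_v$ is a normal subgroup containing $x_v$. Thus $Q_v$ is abelian. Also $Q^+$ has the same Frattini quotient as $\cF_T^+$, so Proposition 2 applies to $Q$.

For a type $\kappa$ with coordinate $\rho$ and for $f\in[n]^{J_\kappa}$, let $\kappa[f]\in\cX_T$ be the commutator obtained by replacing each letter ${}^gx_i$ by ${}^gx_{(i,f(i))}$. We attach $(\kappa,f)$ to $v=\rho$ if $\rho\in S$, and to $v=(\rho,f(\rho))$ if $\rho\in J$. Let $\eta_v$ be the product of the $\kappa[f]^{\varepsilon_\kappa(f)}$ over the pairs attached to $v$ with $\kappa$ regular. Proposition 2 gives primes and a marking such that, in $\cX_T\rtimes D$,
\[
t_s=\eta_s\omega_st_s^0\quad(s\in S),\qquad y_v=\eta_v\omega_v\quad(v\in T),
\]
where $\omega_v\in\cB_v$ for all $v\in S\cup T$.

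\emph{Choice of a point of the grid.} Each $f\in[n]^J$ selects the primes $(i,f(i))$, $i\in J$, with their induced marking. Setting the other $x_v$ equal to $1$ gives a map $\pi_f:\cX_T\rtimes D\to\widehat\Gamma$. Let $z(f)\in\cH$ have the entries $\pi_f(t_s)(t_s^0)^{-1}$ and $\pi_f(y_{(i,f(i))})$. It suffices to find $f$ with $z(f)\in\xi\overline\cD$.

A commutator of generators is killed by $\pi_f$ unless all its primes are selected by $f$. Expanding the $\omega_v$ as above, we therefore get
\[
z(f)=\prod_{\kappa\text{ regular}}[\kappa]^{\varepsilon_\kappa(f)}\prod_{\kappa\text{ not regular}}[\kappa]^{\varepsilon_\kappa(f)}.
\]
The exponents in the second product are unknown functions $[n]^{J_\kappa}\to\{0,\dots,h-1\}$.

We construct sets $\Omega_j$ for $0\le j\le c+1$, starting from $\Omega_0=[n]^J$. The set $\Omega_j$ will be defined by fixing the values of all $\varepsilon_\kappa$ of weight at most $j$, and will satisfy
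\[
\mathrm{dens}\,\Omega_j\ge\lambda^j,\qquad z(f)\in\xi\overline\cD\,\cH_{j+1}\quad(f\in\Omega_j).
\]
Given $\Omega_{j-1}$, fix the most frequent tuple of values on it of the non-regular $\varepsilon_\kappa$ of weight $j$. This defines a subset $\Omega$ of density at least $h^{\tau_j-\tau}\lambda^{j-1}$. Every function fixed so far depends on fewer than $j$ coordinates, so $\Omega$ is a $j$-cell. On $\Omega$ we have
\[
z(f)\equiv z_0\prod_{\kappa\text{ regular of weight }j}[\kappa]^{\varepsilon_\kappa(f)}\pmod{\cH_{j+1}}
\]
with a constant $z_0\in\xi\overline\cD\,\cH_j$. By Lemma 3, some choice of these exponents puts the right side in $\xi\overline\cD\,\cH_{j+1}$. By Lemma 4, this choice is attained on a set $\Omega_j\subseteq\Omega$ of density at least $2\lambda^j-\epsilon\ge\lambda^j$.

Since $\cH_{c+2}=1$, any $f\in\Omega_{c+1}$ has the required property.
\end{proof}

\section{Proof of Theorems 1 and 2}
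Both theorems are deduced from one existence statement. Define a $\Q_p[\Gamma]$-module $\cW$ and a lattice $X(\ell)$ by
\[
\cW\oplus\Q_p\simeq\Ind(\cE_{k_1}\oplus\Z_p)\otimes\Q_p,\qquad
X(\ell):=\Ind\,\cE_{k_1}\oplus\bigoplus_{\sigma\in\Xi}\Lambda_\sigma^{\oplus\ell}.
\]
A sublattice is \emph{saturated} if the quotient is torsion free.

\begin{prop}
Let $\widetilde C$ be a saturated $\Lambda$-sublattice of some $X(\ell)$ with $\widetilde C\otimes\Q_p\simeq\cW$. Then there is a $\Gamma$-extension $L/k_0$ with $L^P=k_1$ and $\cE_L\simeq\widetilde C$. Each prime ramified in $L/k_1$ is prime to $p$, and its inertia group in $\Gamma$ is conjugate to $\langle\sigma\rangle$ for some $\sigma\in\Xi$.
\end{prop}
\begin{proof}
Define $e$ by $p^{e-1}\Z_p=m^2|\Gamma|^2|\Cl_{k_1}|\Z_p$. It does not depend on $\ell$, so we may enlarge $\ell$ until Proposition 3 applies.

By Lemma 1, $\Z_p[\Delta]^S=U\oplus U'$, and $A_{w^0}$ kills $\Ind U$. It maps $\Ind U'$ injectively to $\Ind R$, with cokernel killed by $|\Cl_{k_1}|$.

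Each block contributes $\Lambda_\sigma\otimes\Z^6$ to $X$. We replace the standard basis $\mathbf e_{\alpha\beta}$ of $\Z^6$ by the three groups of vectors
\[
\{\mathbf e_{11}-\mathbf e_{13}\},\quad
\{\mathbf e_{12}-\mathbf e_{13},\ \mathbf e_{21}-\mathbf e_{23},\ \mathbf e_{22}-\mathbf e_{23}\},\quad
\{\mathbf e_{13},\ \mathbf e_{23}\}.
\]
Summing over the blocks and adding $\Ind U$ to the first group, we get
\[
X=\Ind U'\oplus X_1\oplus X_2\oplus X_3,\qquad\widetilde C\subseteq X(\ell)\simeq X_1.
\]
The $u_{\mathfrak b,\beta}$ generate a direct summand $\cN_0$ of $Y$ isomorphic to $X_2$. Write $\cN'=\cN_0\oplus\cN_1$. For $d\in\cD$, the map $A_d$ takes values in $\cN_0$ and vanishes on $\Ind U'\oplus X_1\oplus X_2$.

By \eqref{N} and the definition of $\cW$, the lattices $(X_1/\widetilde C)\oplus X_3$ and $\cN_1$ have the same character. So they generate isomorphic lattices over a maximal order $\mathfrak M\supseteq\Lambda$. Since $|\Gamma|\mathfrak M\subseteq\Lambda$, there is a map $X_1\oplus X_3\to\cN_1$ with kernel $\widetilde C$ and with cokernel killed by $|\Gamma|^2$. Extend it to $A^\circ:X\to\cN'$ by an isomorphism $X_2\simeq\cN_0$ and by zero on $\Ind U'$. There is a $\Lambda$-map $\widetilde X\to X$ which is multiplication by $m$ on $X$. Hence $mA^\circ=A_\xi|_X$ for some $\xi\in(\cN')^{S\sqcup J}$.

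Take $d$ and $w$ from Proposition 3, and put $A:=A_{w^0+\xi+d}$. Projecting successively to $\Ind R$, $\cN_1$ and $\cN_0$, we find
\[
X\cap\ker A=\widetilde C,\qquad A(X)\supseteq p^{e-1}\cN.
\]
Thus $A_w-A$ maps the free module $\widetilde X$ into $pA(X)$, and $A_w=A\circ(1+pB)$ for some $B:\widetilde X\to X$. As $1+pB$ is an automorphism of $X$, we have $X\cap\ker A_w\simeq\widetilde C$.

By Proposition 1 we get $L$ with $\cE_L\oplus P_1\simeq\widetilde C\oplus P_2$, where $P_1$ and $P_2$ are projective. The archimedean decomposition groups of $L/k_0$ are conjugate to the corresponding subgroups of $\Delta$, so Herbrand's theorem gives $\cE_L\otimes\Q_p\simeq\cW$. Then $P_1$ and $P_2$ have the same character, and are therefore isomorphic. The Krull--Schmidt theorem gives $\cE_L\simeq\widetilde C$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $k_0$ be totally real of degree $a+b$. Choose a quadratic extension $k_1/k_0$ in which exactly $b$ real places become complex and some prime not above $p$ ramifies. Then $\mu_p\not\subseteq k_1$.

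\emph{The group.} Let $\sigma_0$ be the translation by $1$ on $\F_p$, and let $\Delta$ act on $\F_p$ by $\pm1$. Form the wreath product $G^{\F_p}\rtimes(\langle\sigma_0\rangle\rtimes\Delta)$. Let $\Xi$ be the set of conjugates of $\sigma_0$ under $G^{\F_p}$. It generates a normal subgroup $P$. Put
\[
\Gamma:=P\rtimes\Delta,\qquad P_0:=P\cap G^{\F_p},\qquad H:=P_0\rtimes\Delta.
\]
Then $\Gamma/H=\F_p$, and every conjugate of $\langle\sigma\rangle$, $\sigma\in\Xi$, meets $H$ trivially. The group $P_0$ contains each tuple with two entries $g,g^{-1}$ and the other entries $1$. Since $p\ge3$, it maps onto $G\times G$ under the projection to any two coordinates. The coordinate at $0$ gives a surjection $H\to G$, trivial on $\Delta$. Let $H'$ be its kernel.

We have $\cW\oplus\Q_p\simeq\Q_p[\Gamma]^{\oplus a}\oplus\Q_p[\Gamma/\Delta]^{\oplus b}$. The group $G$ acts freely on $H'\backslash\Gamma$ and on $H'\backslash\Gamma/\Delta$, with $p$ and $(p+1)/2$ orbits respectively. By the hypothesis on $r$, it follows that $\cW^{H'}\simeq C\otimes\Q_p$.

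Let $Z$ be any $\Q_p[G]$-module with $Z^G=0$. Then $\Ind_H^\Gamma Z$ is a sum of $p$ copies of $Z$, on which $P_0$ acts through the $p$ coordinates. As $H'\cap P_0$ maps onto each coordinate other than $0$, we get
\begin{equation}\label{ind}
(\Ind_H^\Gamma Z)^{H'}=Z.
\end{equation}
A non-zero submodule of $\Ind_H^\Gamma Z$ is also a quotient of it. So it has non-zero $H'$-invariants, and hence meets $Z$.

\emph{The lattice.} We have $\cW^P\simeq(\Ind\,\cE_{k_1})^P\otimes\Q_p$, and every irreducible representation which is non-trivial on $P$ occurs in some $\Lambda_\sigma\otimes\Q_p$. So for large $\ell$ we may assume $\cW\subseteq X(\ell)\otimes\Q_p$.

By Mackey's formula $X(\ell)$ is $\Z_p[H]$-projective. Therefore $X(\ell)^{H'}\simeq\Z_p[G]^{\oplus n}$, where $n$ grows with $\ell$. Dualizing a surjection from a free module onto $\Hom(C,\Z_p)$, we embed $C$ in $X(\ell)^{H'}$ as a saturated sublattice, for large $\ell$. Both $C^G$ and $\cW^H\cap X(\ell)$ are saturated of rank $r$ in $X(\ell)^H\simeq\Z_p^{\oplus n}$. After moving $C$ by an element of $\mathrm{GL}_n(\Z_p)\subseteq\mathrm{GL}_n(\Z_p[G])$, we may assume that they are equal. Then
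\[
C\otimes\Q_p=\cW^H\oplus Z,\qquad\cW^{H'}=\cW^H\oplus Z',
\]
where $Z\simeq Z'$ and $Z^G=0$.

Let $\langle Z\rangle$ and $\langle Z'\rangle$ be the $\Gamma$-submodules generated by $Z$ and $Z'$. By the remark after \eqref{ind}, both are isomorphic to $\Ind_H^\Gamma Z$. Write $\cW=\langle Z'\rangle\oplus\cW'$. Then $(\cW')^{H'}=\cW^H$ by \eqref{ind}, so the same remark shows that $\cW'\cap\langle Z\rangle=0$. The lattice
\[
\widetilde C:=(\langle Z\rangle\oplus\cW')\cap X(\ell)
\]
thus satisfies the hypothesis of Proposition 4, and
\[
\widetilde C^{H'}=(Z\oplus\cW^H)\cap X(\ell)=C.
\]

\emph{The fields.} Take $L$ from Proposition 4, and put $k:=L^H$ and $K:=L^{H'}$. Then $[k:k_0]=p$ and $\Gal(K/k)=G$. Each inertia group of $L/k_0$ either meets $H$ trivially or has order at most $2$. Since $|G|$ is odd, $K/k$ is unramified. Finally $\mu_p\not\subseteq L$, so $\cE_K=\cE_L^{H'}\simeq C$.
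\end{proof}

\begin{proof}[Proof of Theorem 2]
Necessity is Herbrand's theorem. For sufficiency we may assume $G=\langle\sigma\rangle\ne1$. Take $k_1=k_0=k$, $\Gamma=G$ and $\Xi=\{\sigma\}$, so that $X(\ell)=\Lambda^{\oplus r}\oplus I_{\Z_p[G]}^{\oplus\ell}$.

Let $C$ satisfy \eqref{herb}, and put $C^*:=\Hom(C,\Z_p)$. Let $C_0^*$ be the kernel on $C^*$ of the norm element $N_G$. Then $C^*/C_0^*\simeq\Z_p^{\oplus r}$. Hence for large $\ell$ there is a surjection
\[
\Lambda^{\oplus r}\oplus(\Lambda/N_G\Lambda)^{\oplus\ell}\longrightarrow C^*.
\]
Its dual embeds $C$ in $X(\ell)$ as a saturated sublattice, and Proposition 4 applies.
\end{proof}

\section{Examples}
Our first example shows that, over fields of degree $p$, the free part of the unit lattice of an unramified $G$-extension can have any rank that Herbrand's theorem allows.

\begin{prop}
Let $G$ be a finite $p$-group and $0\le j\le(p-1)/2$. Then there are a number field $k$ of degree $p$ and an unramified $G$-extension $K/k$ such that
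\[
\cE_K\simeq\Z_p^{\oplus j}\oplus I_{\Z_p[G]}^{\oplus(j+1)}\oplus\Z_p[G]^{\oplus((p-1)/2-j)}.
\]
The kernel of $\Cl_k\to\Cl_K$ is isomorphic to $(\Z/|G|)^{\oplus(j+1)}$.
\end{prop}
\begin{proof}
Apply Theorem 1 with $a=0$ and $b=1$; its proof gives $\mu_p\not\subseteq K$. Since $K/k$ is unramified, the kernel is $H^1(G,E_K)=H^1(G,\cE_K)$. We have $H^1(G,I_{\Z_p[G]})\simeq\Z/|G|$, and the other summands contribute nothing.
\end{proof}

The second example shows that Theorem 1 does not extend to $r=0$. By Theorem 2, the lattice in it does occur for a tamely ramified extension of $\Q$.

\begin{prop}
Let $G=\langle\sigma\rangle$ be cyclic of order $p^4$. Then there is a lattice satisfying \eqref{herb} with $r=0$ which is not isomorphic to $\cE_K$ for any unramified $G$-extension $K/k$.
\end{prop}
\begin{proof}
Let $\mathfrak M=\prod_{i=1}^4\Z_p[\zeta_{p^i}]$ be the maximal order of $\Q_p[G]/(N_G)$. The element $\pi:=\sigma-\sigma^{-1}$ is a uniformizer in each factor, and $\mathfrak M/\pi^2=\mathcal O^4$ with $\mathcal O:=\F_p[\pi]/(\pi^2)$. Put $v_\pm:=(0,1,2,2\pm\pi)\in\mathcal O^4$. Let $C_\pm\subseteq\mathfrak M$ be the preimage of $\mathcal O\cdot1+\mathcal Ov_\pm$. Twisting by $\sigma\mapsto\sigma^{-1}$ turns $C_+$ into $C_-$.

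Suppose that $\cE_K\simeq C_+$ with $K/k$ unramified. Then $k$ is imaginary quadratic, so $K/\Q$ is Galois and complex conjugation inverts $G$. Hence $C_+\simeq C_-$. Both lattices contain $1$, so an isomorphism is multiplication by a unit $u$ of $\mathfrak M$ lying in $C_-$.

Modulo $\pi^2$, write $u=\alpha+\beta v_-$ and $uv_+=\gamma+\delta v_-$ with $\alpha,\beta,\gamma,\delta\in\mathcal O$. The first three coordinates show that $\beta x^2+(\alpha-\delta)x-\gamma$ vanishes at $x=0,1,2$. Thus $\beta=\gamma=0$, and $\alpha=\delta$ is a unit. The fourth coordinate then gives $2\alpha\pi=0$ in $\mathcal O$, a contradiction.
\end{proof}

\end{document}
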